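\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{recoll}[defn]{Recollection}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\mathrm{\acute{e}t}}
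\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SHet}[1]{\mathcal{SH}_{\et}(#1)}
\newcommand{\RigSH}{\mathrm{Rig}\mathcal{SH}_{\et}(\C_p)}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMgm}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\title{The thick subcategory theorem in étale motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the thick tensor ideals of compact étale motivic spectra over a field of finite cohomological dimension: each is given by a thick ideal of rational motives and a chromatic type at every prime. We then show that the rational datum is trivial in two non-cellular situations, namely for the spectra generated by CM abelian varieties in characteristic $p$, and for the rigid analytic spectra generated by all abelian varieties over $\C_p$. For these, the nilpotence and thick subcategory theorems of Hopkins and Smith hold exactly as in topology. We also show that algebraic cobordism detects nilpotence over every scheme.
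\end{abstract}

\tableofcontents

\section*{Introduction}

The global structure of finite spectra is described by two theorems. The nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS88} says that complex cobordism detects nilpotence in every ring spectrum. The thick subcategory theorem of Hopkins and Smith \cite{HS98} says that whether one finite spectrum can be built from another depends only on their \emph{types}, that is, on the first Morava K-theory that does not vanish at each prime.

Both statements are false for motivic spectra. The Hopf map $\eta$ is killed by algebraic cobordism without being nilpotent, and there are thick ideals that do not come from topology \cite{Joa20}. Mattis and Tubach \cite{MT25} discovered that $\eta$ becomes weakly nilpotent in the étale local category $\SHet{S}$. They also proved an étale form of May's nilpotence theorem, which concerns $\mathbf{E}_\infty$-rings, and an étale form of Nishida's theorem under the Beilinson--Soulé conjecture. This raises the question of whether the two general theorems hold in $\SHet{S}$. For the first one, the answer is yes:

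\begin{introthm}[Theorem \ref{thm:MGL}]\label{A}
Let $S$ be any scheme, $R$ a homotopy associative unital ring in $\SHet{S}$, and $\alpha\colon\Sigma^a\Gm^{\otimes b}\to R$ a map. Then $R[\alpha^{-1}]=0$ if and only if $\MGL\otimes R[\alpha^{-1}]=0$.
\end{introthm}

Now let $k$ be a field of finite cohomological dimension. A compact object $M$ of $\SHet{k}$ has a rational motive $M_\Q\in\DMgm(k,\Q)$. For each prime $\ell\neq\operatorname{char}k$ it also has an $\ell$-adic realization $r_\ell M$, which is an $\ell$-complete spectrum, and we write $t_\ell(M)$ for the type of the latter.

\begin{introthm}[Proposition \ref{prop:membership} and Theorem \ref{thm:classification}]\label{B}
Let $M,N\in\SHet{k}$ be compact. Then $N$ lies in the thick ideal generated by $M$ if and only if $N_\Q$ lies in the thick ideal generated by $M_\Q$ and $t_\ell(N)\geqslant t_\ell(M)$ for all $\ell$. The thick ideals of compact objects are in bijection with the pairs, admissible in the sense of Definition \ref{def:admissible}, of a thick ideal of $\DMgm(k,\Q)$ and a family of types.
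\end{introthm}

In particular, thick ideals of torsion objects are classified by types alone. The rational part is a question about algebraic cycles, and our main result answers it for two classes of spectra of abelian type. If $k$ has characteristic $p$, say that $M$ is \emph{of CM type} if, over $\bar k$, its rational motive lies in the thick subcategory generated by the Tate twists of motives of abelian varieties defined over $\Fbar$. This class is closed under tensor products, duals and cofibers of arbitrary maps. It contains all compact cellular or torsion objects, all curves defined over $\Fbar$ with any finite set of points removed, and, by a theorem of Grothendieck \cite{Oor73}, all abelian varieties with sufficiently many complex multiplications.

\begin{introthm}[Theorem \ref{thm:CM}]\label{C}
Let $k$ be a field of characteristic $p>0$ and finite cohomological dimension, and let $\cK\subset\SHet{k}$ consist of the objects of CM type.
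\begin{enumerate}
\item A map $f$ in $\cK$ is $\otimes$-nilpotent if and only if $K(n)_*(r_\ell f)=0$ for all $\ell\neq p$ and $0\leqslant n\leqslant\infty$.
\item The thick ideals of $\cK$ are in bijection with those of the category of finite spectra with $p$ inverted, and the two categories have the same Balmer spectrum.
\end{enumerate}
\end{introthm}

In $p$-adic analytic geometry, no complex multiplication is needed:

\begin{introthm}[Theorem \ref{thm:rigid}]\label{D}
Both assertions of Theorem \ref{C} hold for the category of dualizable objects of $\RigSH$ whose rational motive lies in the thick subcategory generated by the Tate twists of motives of abelian varieties over $\C_p$.
\end{introthm}

The method also removes the conjectural hypothesis from \cite[Corollary 5.6]{MT25}:

\begin{introcor}[Corollary \ref{cor:Nishida}]\label{E}
Over an étale locally étale bounded scheme of finite Krull dimension, every map $\Sigma^a\Gm^{\otimes b}\to\S$ with $(a,b)\neq(0,0)$ is weakly nilpotent.
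\end{introcor}

\begin{rmk*}
Theorems \ref{C} and \ref{D} use the Tate conjecture for abelian varieties over finite fields. Milne \cite{Mil99} reduced it to the Hodge conjecture for CM abelian varieties, which is proved in the recent preprint \cite{OAI26}; see \cite{Mil26} for a report. The other results do not depend on this.
\end{rmk*}

\begin{rmk*}
We do not prove Theorem \ref{C} for all compact objects. By Theorem \ref{B}, its second assertion would be equivalent to $\DMgm(k,\Q)$ having no nontrivial thick ideal, and this implies the conservativity conjecture. Our argument does not reach algebraic abelian varieties in characteristic zero, nor the non-CM ones in characteristic $p$.
\end{rmk*}

The closest earlier results concern motives rather than spectra. Peter \cite{Pet13} computed the spectrum of rational Tate motives under a vanishing hypothesis which is known for algebraic extensions of $\Q$ and $\mathbb{F}_p$. Gallauer treated Tate motives over algebraically closed fields \cite{Gal19} and étale motives with finite coefficients \cite{Gal21}. Schemeil and Sparks \cite{SS26} computed the spectra of Tate and Artin--Tate motives with finite coefficients over any field; their integral result assumes that the rational spectrum is a point. Over a finite field, Kelly \cite{Kel16} deduced the triviality of the rational spectrum from conjectures on cycles, and Lemma \ref{lem:Fbar} is the same observation. To leave the finite field we use Proposition \ref{prop:odd}. It is modelled on the theorem of Voevodsky and Voisin on algebraically trivial cycles \cite{Voe95,Voi96}, as explained by Kimura's parity argument \cite{Kim05}, and on Mathew's method of killing odd classes in rational ring spectra \cite{Mat17}.

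\section{Recollections on tensor nilpotence}

Let $\cE$ be a presentably symmetric monoidal stable $\infty$-category whose unit $\one$ is compact. Dualizable objects of $\cE$ are then compact. By a \emph{rigid subcategory} we mean a thick subcategory $\cK\subset\cE$ of dualizable objects which contains $\one$ and is closed under tensor products and duals. We write $\cK_\Q$ for the tensor triangulated category with the same objects and with morphism groups $[M,N]\otimes\Q$. It has the same thick ideals as its idempotent completion. The thick ideal generated by $M$ is denoted $\langle M\rangle$.

\begin{defn}
For a map $h\colon\one\to T$, set $\Tel(h)=\colim(\one\to T\to T^{\otimes2}\to\cdots)$. For a map $f\colon M\to M'$ of dualizable objects, $\Tel(f)$ is the telescope of the adjoint map $\one\to M^\vee\otimes M'$. We call $f$ \emph{$\otimes$-nilpotent on $N$} if $N\otimes f^{\otimes m}=0$ for some $m$, and \emph{$\otimes$-nilpotent} if this holds for $N=\one$.
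\end{defn}

\begin{lem}\label{lem:tel}
If $N$ is dualizable, then $f$ is $\otimes$-nilpotent on $N$ if and only if $N\otimes\Tel(f)=0$.
\end{lem}
\begin{proof}
If $N\otimes f^{\otimes m}=0$, any $m$ consecutive transition maps compose to zero. Conversely, $N$ is compact, so if $N\to N\otimes\Tel(f)$ is null, it is null at a finite stage.
\end{proof}

For $M$ dualizable, let $\xi_M\colon W\to\one$ be the fiber of the coevaluation $\one\to M\otimes M^\vee$. The next lemma comes from \cite{HS98}; see also \cite{Bal18}.

\begin{lem}\label{lem:xi}
In a rigid tensor triangulated category, $N\in\langle M\rangle$ if and only if $\xi_M$ is $\otimes$-nilpotent on $N$.
\end{lem}
\begin{proof}
The objects on which $\xi_M$ is $\otimes$-nilpotent form a thick ideal, as exponents add in cofiber sequences. This ideal contains $M$ by the triangle identity. Conversely, the cofiber $C$ of $\xi_M^{\otimes m}$ lies in $\langle M\rangle$, and if $N\otimes\xi_M^{\otimes m}=0$ then $N$ is a retract of $N\otimes C$.
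\end{proof}

\begin{defn}
A nonzero rigid tensor triangulated category is \emph{point-like} if, in every cofiber sequence $F\xrightarrow{g}\one\xrightarrow{f}N$, one of $f$ and $g$ is $\otimes$-nilpotent.
\end{defn}

This property passes to rigid subcategories. More generally, it passes from the target to the source of any exact tensor functor that detects $\otimes$-nilpotence.

\begin{lem}\label{lem:pointlike}
Let $\cK$ be point-like.
\begin{enumerate}
\item The only thick ideals of $\cK$ are $0$ and $\cK$.
\item An exact tensor functor $H$ from $\cK$ to a nonzero category is conservative, and every map $f$ with $H(f)=0$ is $\otimes$-nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M\neq0$. As $M$ is a retract of $M^{\otimes m}\otimes(M^\vee)^{\otimes m-1}$, no tensor power of $M$ vanishes. So the coevaluation of $M$ is not $\otimes$-nilpotent. Hence $\xi_M$ is, and $\one\in\langle M\rangle$ by Lemma \ref{lem:xi}. This proves (1), and the conservativity of $H$ follows.

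For the last claim we may assume that $f$ has source $\one$. If $H(f)=0$, its fiber $H(g)$ is a split epimorphism, and so are its tensor powers. Thus $g$ is not $\otimes$-nilpotent, and $f$ is.
\end{proof}

\section{Recollections on realizations}

We write $\S_\ell$ for the $\ell$-complete sphere. For an $\ell$-complete spectrum $X$, the groups $K(n)_*X$ are the Morava K-theories at $\ell$, with $K(0)_*X=\pi_*X\otimes\Q$ and $K(\infty)=H\mathbb{F}_\ell$.

\begin{recoll}\label{rec:type}
A dualizable object $X$ of $\Sp^\wedge_\ell$ is a finite $\S_\ell$-module. If $X\neq0$, its \emph{type} is the least $t$ with $K(t)_*X\neq0$. The type is finite, and $K(n)_*X\neq0$ for all $t\leqslant n\leqslant\infty$. Indeed, if $K(0)_*X=0$, then $X$ is a finite torsion spectrum and this is \cite[Theorem 2.11]{Rav84}. Otherwise some power of $\ell$ on a shift of $\S_\ell$ factors through $X$, and no power of $\ell$ vanishes on the $K(n)$-local sphere. The zero object has type $\infty$. Finite spectra of every type exist \cite{Mit85}.
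\end{recoll}

\begin{recoll}\label{rec:rigidity}
As in \cite{MT25}, the category $\SHet{S}$ is built from étale hypersheaves. For every scheme $S$, the rigidity theorem identifies $\SHet{S}^\wedge_\ell$ with the $\ell$-complete hypersheaves of spectra on the small étale site of $S[1/\ell]$, compatibly with pullback \cite[Theorems 3.1 and A.1]{BH21}, \cite[Theorem 2.5]{MT25}. A geometric point $s$ of $S[1/\ell]$ therefore gives a symmetric monoidal left adjoint
\[ r_{s,\ell}\colon\SHet{S}\to\SHet{s}^\wedge_\ell\simeq\Sp^\wedge_\ell, \]
which sends $\Gm$ to $\Sigma\S_\ell$. Since hypersheaves have enough points, $X/\ell=0$ as soon as $r_{s,\ell}X=0$ for all $s$.
\end{recoll}

The following definition isolates what we need in order to treat algebraic and analytic spectra together.

\begin{defn}\label{def:realizations}
Let $\cE$ have compact unit, and suppose that the set $P$ of primes which are not invertible in $\cE$ is nonempty. A \emph{system of realizations} on $\cE$ is a family of symmetric monoidal left adjoints $r_\ell\colon\cE\to\Sp^\wedge_\ell$, for $\ell\in P$, such that:
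\begin{enumerate}
\item if $r_\ell X=0$, then $X/\ell=0$;
\item if $M$ is dualizable and $K(0)_*r_\ell M=0$, then $M^\wedge_\ell$ is killed by a power of $\ell$.
\end{enumerate}
For $M$ dualizable, we write $t_\ell(M)$ for the type of $r_\ell M$.
\end{defn}

Let $k$ be a field with $c=\sup_\ell\mathrm{cd}_\ell(k)<\infty$. The unit of $\SHet{k}$ is compact, and the twists of smooth schemes are compact generators \cite[Proposition 2.4.22]{AGV22}. They are dualizable, because the exponential characteristic is invertible \cite[Theorem 3.2.1]{EK20}. So the compact objects form a rigid subcategory. Its rationalization has idempotent completion $\DMgm(k,\Q)$ \cite[Theorems 16.1.4 and 16.2.18]{CD19}.

\begin{lem}\label{lem:system}
The functors $r_\ell=r_{\bar k,\ell}$, for $\ell\neq\operatorname{char}k$, form a system of realizations on $\SHet{k}$.
\end{lem}
\begin{proof}
The first condition is Recollection \ref{rec:rigidity}. For the second, set $N=M^\vee\otimes M$. Some $\ell^a$ kills $r_\ell N$, hence kills the homotopy sheaves of the étale hypersheaf $N/\ell^j$, for every $j$. Étale hypersheaves over $k$ are Postnikov complete \cite[Lemma 2.16]{Bac21}. The descent spectral sequence thus shows that $\ell^{a(c+1)}$ kills $\pi_*\map(\S,N/\ell^j)$. The endomorphism spectrum of $M^\wedge_\ell$ is $\lim_j\map(\S,N/\ell^j)$, so by the Milnor sequence its $\pi_0$ is killed by $\ell^{2a(c+1)}$.
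\end{proof}

\section{Detecting nilpotence}

We keep the notation $\MGL$ for the image of algebraic cobordism in $\SHet{S}$, and write $R[\alpha^{-1}]$ for the mapping telescope of multiplication by $\alpha$.

\begin{thm}\label{thm:MGL}
Let $S$ be a scheme, $R$ a homotopy associative unital ring in $\SHet{S}$, and $\alpha\colon\Sigma^a\Gm^{\otimes b}\to R$. If $\MGL\otimes R[\alpha^{-1}]=0$, then $R[\alpha^{-1}]=0$.
\end{thm}
\begin{proof}
The unit of $H\Z_{\et}$ factors through $\MGL$, and it is a rational equivalence by \cite[Corollary 2.11]{MT25}. So $\S\otimes\Q$ is a retract of $\MGL\otimes\Q$, and $R[\alpha^{-1}]\otimes\Q=0$. By Recollection \ref{rec:rigidity} it remains to show that each $r=r_{s,\ell}$ kills $R[\alpha^{-1}]$.

The Schubert decomposition builds $\MGL$ from $\S$ with cells $\Sigma^i\Gm^{\otimes i}$ \cite[Section 6]{DI05}. Hence $r(\MGL)$ is built from $\S_\ell$ with even cells. As $\MU^\wedge_\ell$ has no odd homotopy, its unit factors through $r(\MGL)$.

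Consider the ring spectrum $R'=r(R)\otimes\End(\S/\ell)$ and the image $\alpha'\in\pi_*R'$ of $\alpha$. Completions are invisible after tensoring with $\End(\S/\ell)$, so the hypothesis gives $r(\MGL)\otimes R'[\alpha'^{-1}]=0$. A power of $\alpha'$ therefore vanishes in $\pi_*(r(\MGL)\otimes R')$, and hence in $\MU_*R'$. The kernel of $\pi_*R'\to\MU_*R'$ consists of nilpotent elements \cite[Theorem 1]{DHS88}. So $R'[\alpha'^{-1}]=0$, which means that $r(R[\alpha^{-1}])=0$.
\end{proof}

From now on, $\cE$ is equipped with a system of realizations and $\cK\subset\cE$ is a rigid subcategory.

\begin{prop}\label{prop:smash}
Let $N$ be an object and $f$ a map of $\cK$. Then $f$ is $\otimes$-nilpotent on $N$ if and only if this holds in $\cK_\Q$ and $K(n)_*r_\ell(N\otimes f)=0$ for all $\ell\in P$ and $1\leqslant n\leqslant\infty$.
\end{prop}
\begin{proof}
The conditions are necessary by the Künneth formula. For the converse, we may assume that $f$ is a map $\one\to T$. By Lemma \ref{lem:tel} we must show that $X=N\otimes\Tel(f)$ vanishes. The first condition gives $X\otimes\Q=0$.

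Fix $\ell\in P$ and let $R=\End(r_\ell N/\ell)$, a finite torsion ring spectrum. The map $\S\to R\otimes r_\ell T$ given by the unit and $f$ is zero in $K(n)$-homology for all $0\leqslant n\leqslant\infty$. Such a map is smash nilpotent \cite[Theorem 3]{HS98}. Composing with the multiplication $R^{\otimes m}\to R$, we see that $r_\ell f$ is $\otimes$-nilpotent on $r_\ell N/\ell$. Thus $r_\ell X=0$, and $X/\ell=0$. This also holds trivially for $\ell\notin P$, so $X=0$.
\end{proof}

\section{Classification of thick ideals}

\begin{prop}\label{prop:membership}
Let $M,N\in\cK$. Then $N\in\langle M\rangle$ if and only if this holds in $\cK_\Q$ and $t_\ell(N)\geqslant t_\ell(M)$ for all $\ell\in P$. Moreover, the rational condition alone implies the inequality for all but finitely many $\ell$.
\end{prop}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. If $K(n)_*r_\ell N\neq0$, then $K(n)_*r_\ell M\neq0$ by Recollection \ref{rec:type}. In that case the coevaluation of $M$ is injective in $K(n)$-homology, so $K(n)_*r_\ell\xi_M=0$. Proposition \ref{prop:smash} and Lemma \ref{lem:xi} now give $N\in\langle M\rangle$.

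If only the rational condition holds, then some $N\otimes\xi_M^{\otimes m}$ is killed by an integer $d\neq0$. For $\ell\nmid d$ this map has zero realization, so $r_\ell N\in\langle r_\ell M\rangle$.
\end{proof}

For a thick ideal $\cI\subset\cK$, let $\cI_\Q$ be the thick ideal that it generates in $\cK_\Q$, and set $t_\ell(\cI)=\min_{M\in\cI}t_\ell(M)$. Recall that $\cK$ and $\cK_\Q$ have the same objects.

\begin{defn}\label{def:admissible}
A pair $(\cJ,t)$ of a thick ideal $\cJ\subset\cK_\Q$ and a function $t\colon P\to\N\cup\{\infty\}$ is \emph{admissible} if:
\begin{enumerate}
\item $t_\ell=0$ if and only if $\cJ$ contains an object $M$ with $t_\ell(M)=0$;
\item each $M\in\cJ$ satisfies $t_\ell(M)\geqslant t_\ell$ for all but finitely many $\ell$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:classification}
The map $\cI\mapsto(\cI_\Q,(t_\ell(\cI))_\ell)$ is a bijection from the thick ideals of $\cK$ to the admissible pairs.
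\end{thm}
\begin{proof}
The pair attached to $\cI$ satisfies (1), because $K(0)_*r_\ell$ factors through $\cK_\Q$. Every $N\in\cI_\Q$ lies rationally in $\langle M_0\rangle$ for a single $M_0\in\cI$. By Proposition \ref{prop:membership}, we have $t_\ell(N)\geqslant t_\ell(M_0)$ for all $\ell$ outside a finite set $B$. This gives (2).

Suppose in addition that $t_\ell(N)\geqslant t_\ell(\cI)$ for all $\ell$. For $\ell\in B$ choose $M_\ell\in\cI$ of minimal type at $\ell$. Proposition \ref{prop:membership} gives $N\in\langle M_0\oplus\bigoplus_{\ell\in B}M_\ell\rangle\subset\cI$. So $\cI$ is determined by its pair.

Now let $(\cJ,t)$ be admissible, and consider the thick ideal
\[ \cI=\{M\in\cJ\mid t_\ell(M)\geqslant t_\ell\text{ for all }\ell\in P\}. \]
We claim that every $M\in\cJ$ is rationally isomorphic to an object of $\cI$. By (2), only finitely many $\ell$ satisfy $t_\ell(M)<t_\ell$. For such an $\ell$ we have $t_\ell\neq0$, so $t_\ell(M)\neq0$ by (1). By Definition \ref{def:realizations}, some $\ell^a$ kills $M^\wedge_\ell$. Then $M^\wedge_\ell$ is a retract of $M^\wedge_\ell/\ell^a\simeq M/\ell^a$, and so belongs to $\cK$. The fiber $M'$ of $M\to M^\wedge_\ell$ is an object of $\cK$ with $M'/\ell=0$ and $M'[1/\ell]\simeq M[1/\ell]$. Replacing $M$ by $M'$ raises the type at $\ell$ to $\infty$ and does not change the other types. The claim follows after finitely many steps.

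Hence $\cI_\Q=\cJ$, and $t_\ell(\cI)=0$ whenever $t_\ell=0$. If $0<t_\ell<\infty$, then $\cI$ contains $\one\otimes F$ for $F$ a finite $\ell$-torsion spectrum of type $t_\ell$. Thus $t_\ell(\cI)=t_\ell$ for all $\ell$.
\end{proof}

\begin{cor}\label{cor:HS}
Suppose that $\cK_\Q$ is point-like.
\begin{enumerate}
\item A map $f$ in $\cK$ is $\otimes$-nilpotent if and only if $K(n)_*r_\ell f=0$ for all $\ell\in P$ and $0\leqslant n\leqslant\infty$.
\item The proper thick ideals of $\cK$ are the pairwise distinct ideals
\[ \{M\mid M\otimes\Q=0\text{ and }t_\ell(M)\geqslant t_\ell\text{ for all }\ell\},\qquad t\colon P\to\{1,2,\dots,\infty\}. \]
The unit functor from finite spectra, with the primes outside $P$ inverted, to $\cK$ induces a bijection on thick ideals and a homeomorphism on Balmer spectra.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), combine Proposition \ref{prop:smash} with Lemma \ref{lem:pointlike}, applied to $r_\ell\otimes\Q\colon\cK_\Q\to\mathrm{D}^b(\Q_\ell)$.

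For (2), there are only two choices of $\cJ$. If $\cJ=\cK_\Q$, admissibility means that $t=0$. If $\cJ=0$, it means that $t$ never vanishes, since every object of $\cJ$ is killed by a nonzero integer. The same list describes finite spectra, and the unit functor preserves types. Finally, the lattice of thick ideals of a rigid category determines its spectrum \cite{Bal05}.
\end{proof}

\section{Odd thickenings}

In this section $\cE$ is $\Q$-linear with compact unit, and carries no system of realizations. Following Kimura, a dualizable object $Y$ is \emph{odd} if $\Sym^NY=0$ for some $N$, and \emph{even} if $\Lambda^NY=0$ for some $N$. Duality preserves parity, suspension reverses it, and parities add under tensor products \cite[Proposition 5.10]{Kim05}.

\begin{lem}\label{lem:kill}
For any set $\mathcal{Y}$ of odd objects there is a commutative algebra $E$ in $\cE$ such that:
\begin{enumerate}
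\item $[Y,E]=0$ for all $Y\in\mathcal{Y}$;
\item for every commutative algebra $A$ and every map of $A$-modules $h\colon A\to T$, if $\Tel(h)\otimes E=0$ then $\Tel(h)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The algebra $\one$ satisfies (2). We check that two operations preserve this property.

First, let $E'$ satisfy (2) and let $y\colon Y\to E'$ with $Y$ odd. Set $E''=E'\otimes_{\Sym Y}\one$, where $\Sym Y\to\one$ sends $Y$ to zero. Then $y$ vanishes in $E''$. The algebra $\Sym Y$ has a finite filtration by the ideals $\Sym^{\geqslant i}Y$, and it acts on the graded pieces through $\one$. By base change, $E'$ has a finite filtration with graded pieces $E''\otimes\Sym^iY$. So $Z\otimes E''=0$ implies $Z\otimes E'=0$ for any $Z$, and $E''$ satisfies (2).

Second, let $E'$ be a filtered colimit of algebras $E_i$ satisfying (2), and suppose that $\Tel(h)\otimes E'=0$. Since $\one$ is compact, the map $\one\to T^{\otimes_Am}\otimes E_i$ is null for some $m$ and $i$. Then $h^{\otimes m}\otimes E_i=0$, so $\Tel(h)\otimes E_i=0$ and $\Tel(h)=0$.

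Starting from $E_0=\one$, a transfinite iteration of these operations gives maps $E_j\to E_{j+1}$ which kill all of $[Y,E_j]$ for all $Y\in\mathcal{Y}$. The objects $Y$ are compact, so $E=\colim_jE_j$ works.
\end{proof}

\begin{prop}\label{prop:odd}
Let $A\to\one$ be an augmented commutative algebra whose augmentation ideal $I$ is odd. Then $-\otimes_A\one$ detects the $\otimes$-nilpotence of maps between dualizable $A$-modules.
\end{prop}
\begin{proof}
Let $X$ be the $A$-module $\Sigma I$. Its underlying object $X_0\in\cE$ is even, so the objects
\[ Y_n=\Sigma^{-1}X_0^{\otimes n+1}\otimes X_0^\vee,\qquad n\geqslant1, \]
are odd. Let $E$ be the algebra given by Lemma \ref{lem:kill} for these objects. We first show that $A$ acts on $X\otimes E$ through the augmentation.

The skeleta of the bar resolution write the $A$-module $\one$ as the colimit of a sequence $A=F_0\to F_1\to\cdots$, with $F_n/F_{n-1}\simeq A\otimes X_0^{\otimes n}$. Consider the $A$-linear map
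\[ F_0\otimes X_0=A\otimes X_0\to X\to X\otimes E \]
given by the action and by the unit of $E$. The obstruction to extending a map from $F_{n-1}\otimes X_0$ to $F_n\otimes X_0$ lies in
\[ [\Sigma^{-1}X_0^{\otimes n+1},X_0\otimes E]=[Y_n,E]=0. \]
We obtain an $A$-linear map $\one\otimes X_0\to X\otimes E$ whose underlying map in $\cE$ is induced by the unit of $E$. Its $E$-linear extension is an equivalence of $A$-modules $\one\otimes X_0\otimes E\simeq X\otimes E$.

Now let $f$ be a map of dualizable $A$-modules such that $f\otimes_A\one$ is $\otimes$-nilpotent, and set $Z=\Tel(f)$. Then $Z\otimes_A\one=0$, so $Z\simeq Z\otimes_AI$. Therefore
\[ \Sigma Z\otimes E\simeq Z\otimes_A(X\otimes E)\simeq(Z\otimes_A\one)\otimes X_0\otimes E=0. \]
Lemma \ref{lem:kill} gives $Z=0$, and Lemma \ref{lem:tel} concludes.
\end{proof}

\begin{prop}\label{prop:extension}
Let $k\subset K$ be algebraically closed fields and let $\cA\subset\DMgm(k,\Q)$ be a point-like rigid subcategory. Then the thick subcategory $\cA_K\subset\DMgm(K,\Q)$ generated by the base changes of the objects of $\cA$ is point-like.
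\end{prop}
\begin{proof}
We use the continuity of rational motives: constructible motives over a cofiltered limit of schemes with affine transition maps form the colimit of the categories at finite level \cite[Propositions 4.3.4 and 14.3.1]{CD19}. Every object of $\cA_K$ is built by finitely many cofibers and retracts, and these descend to a finite level. We may thus assume that $K/k$ has finite transcendence degree, and then by induction that it has transcendence degree one.

Let $F\xrightarrow{g}\one\xrightarrow{f}N$ be a cofiber sequence in $\cA_K$. There is a smooth connected affine curve $\pi\colon U\to\Spec k$ with $\mathcal{O}(U)\subset K$ such that the sequence comes from one in the thick subcategory $\cA_U\subset\DM(U,\Q)$ generated by $\pi^*\cA$. It suffices to show that $\cA_U$ is point-like.

Set $A=\pi_*\one$. The functor $\pi_*$ preserves colimits and satisfies the projection formula, since $\DM(k,\Q)$ is generated by dualizable objects. So $\pi^*$ induces a fully faithful tensor functor from $A$-modules to $\DM(U,\Q)$. It identifies $\cA_U$ with the thick subcategory generated by the modules $A\otimes M$, for $M\in\cA$. A point of $U(k)$ gives an augmentation of $A$, and $-\otimes_A\one$ sends $\cA_U$ to $\cA$.

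The augmentation ideal is dual to the reduced motive $\widetilde M(U)$. If $U$ is the complement of $s\geqslant1$ points in the smooth projective curve $C$, the Gysin sequence gives a cofiber sequence
\[ \Q(1)[1]^{\oplus s-1}\to\widetilde M(U)\to M_1(C). \]
Both outer terms are odd \cite[Theorem 4.2]{Kim05}. The symmetric powers of the middle term are filtered by tensor products of symmetric powers of the outer terms, so it is odd too \cite{Gul06}. By Proposition \ref{prop:odd}, the functor $\cA_U\to\cA$ detects $\otimes$-nilpotence. Hence $\cA_U$ is point-like.
\end{proof}

\section{Spectra of abelian type}

Let $\cA\subset\DMgm(\Fbar,\Q)$ be the thick subcategory generated by the motives $M(B)(n)$, for $B$ an abelian variety over $\Fbar$ and $n\in\Z$. It is a rigid subcategory, since abelian varieties are closed under products and satisfy Poincaré duality.

\begin{recoll}\label{rec:Tate}
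The Tate conjecture holds in every codimension for abelian varieties over finite fields \cite{Mil99,OAI26}; see \cite[Theorem 3.1]{Mil26}. Kahn \cite[Théorème 1 and Section 2]{Kah03} proved that if an abelian variety $B$ over a finite field satisfies the Tate conjecture, then rational and numerical equivalence agree on $\mathrm{CH}^*(B)\otimes\Q$, and $K_i(B)$ is torsion for $i>0$. Both statements pass to $\Fbar$.
\end{recoll}

\begin{lem}\label{lem:Fbar}
The category $\cA$ is point-like.
\end{lem}
\begin{proof}
Let $\mathcal{C}\subset\cA$ consist of the retracts of finite sums of Chow motives $M(B)(n)[2n]$. By Recollection \ref{rec:Tate} it is a full subcategory of numerical motives, hence semisimple abelian \cite{Jan92}. For $M,N\in\mathcal{C}$ and $i\neq0$, the group $[M,N[i]]$ is a retract of a sum of groups $H^{2n+i}(B,\Q(n))$. These vanish for $i>0$, and for $i<0$ they are summands of $K_{-i}(B)\otimes\Q=0$.

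It follows that finite sums of shifts of objects of $\mathcal{C}$ are closed under cofibers and retracts, so they exhaust $\cA$. As $\one$ is simple, a map $\one\to N$ in $\cA$ is either zero or a split monomorphism. In the second case its fiber maps to $\one$ by zero.
\end{proof}

\begin{thm}\label{thm:CM}
Let $k$ be a field of characteristic $p>0$ and finite cohomological dimension. Let $\cK$ be the category of compact $M\in\SHet{k}$ whose rational motive over $\bar k$ lies in $\cA_{\bar k}$. Then $\cK_\Q$ is point-like. In particular, both assertions of Corollary \ref{cor:HS} hold for $\cK$, with $P$ the set of primes different from $p$.
\end{thm}
\begin{proof}
The category $\cA_{\bar k}$ is point-like by Lemma \ref{lem:Fbar} and Proposition \ref{prop:extension}. Pullback to $\bar k$ is conservative \cite[Corollary 5.12]{Bac21} and preserves colimits, so $\cK_\Q\to\cA_{\bar k}$ detects $\otimes$-nilpotence by Lemma \ref{lem:tel}. Thus $\cK_\Q$ is point-like, and Corollary \ref{cor:HS} applies by Lemma \ref{lem:system}.
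\end{proof}

\begin{rmk}
The proof applies to any class of abelian varieties over $\Fbar$ which is closed under products and satisfies the Tate conjecture. For products of elliptic curves, \cite{Spi99} can be used in place of \cite{OAI26}.
\end{rmk}

We turn to rigid analytic spectra.

\begin{recoll}\label{rec:rig}
We use the following facts about $\RigSH$.
\begin{enumerate}
\item Its unit is compact, and for $\ell\neq p$ its $\ell$-completion is $\Sp^\wedge_\ell$ \cite[Proposition 2.4.22 and Theorem 2.10.3]{AGV22}.
\item There is a symmetric monoidal left adjoint $\xi^*\colon\SHet{\Fbar}\to\RigSH$, which sends the special fiber of a smooth formal scheme to its generic fiber \cite[Section 3.1]{AGV22}. In particular $p$ is invertible in $\RigSH$.
\item With rational coefficients, the right adjoint of $\xi^*$ satisfies $\xi_*\one\simeq\one\oplus\Q(-1)[-1]$, where the first summand is the unit \cite[Theorems 3.3.3 and 3.8.1]{AGV22}; see also \cite[Section 4]{BGV23}.
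\end{enumerate}
By (1) and (2), the $\ell$-completions for $\ell\neq p$ form a system of realizations.
\end{recoll}

\begin{thm}\label{thm:rigid}
Let $\cK$ be the category of dualizable objects of $\RigSH$ whose rationalization lies in the thick subcategory generated by the motives $M(X^{\mathrm{an}})(n)$, for $X$ an abelian variety over $\C_p$ and $n\in\Z$. Then $\cK_\Q$ is point-like, and both assertions of Corollary \ref{cor:HS} hold for $\cK$.
\end{thm}
\begin{proof}
We work with rational coefficients. Let $\cA^{\mathrm{rig}}$ be the thick subcategory generated by $\xi^*\cA$, and set $A=\xi_*\one$. As in the proof of Proposition \ref{prop:extension}, $\cA^{\mathrm{rig}}$ is the thick subcategory of $A$-modules generated by the $A\otimes M$, for $M\in\cA$. The object $L=\Q(-1)[-1]$ satisfies $\Sym^2L=0$, so by Recollection \ref{rec:rig} the map $\Sym L\to A$ is an equivalence. Hence $A$ has an augmentation with odd augmentation ideal. By Proposition \ref{prop:odd} and Lemma \ref{lem:Fbar}, the category $\cA^{\mathrm{rig}}$ is point-like.

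It remains to show that $M(X^{\mathrm{an}})\in\cA^{\mathrm{rig}}$ for every abelian variety $X$. Raynaud's uniformization \cite[Section 1]{BL91} writes $X^{\mathrm{an}}=G^{\mathrm{an}}/\Lambda$. Here $\Lambda$ is a lattice, and $G$ is an extension by a torus of an abelian variety $B$ with good reduction $B_0$. We have $M(B^{\mathrm{an}})\simeq\xi^*M(B_0)$. Since $G\to B$ is an iterated $\Gm$-torsor, the Gysin sequences build $M(G^{\mathrm{an}})$ from finitely many shifted twists of $M(B^{\mathrm{an}})$. Finally, descent along the $\Lambda$-torsor $G^{\mathrm{an}}\to X^{\mathrm{an}}$ gives $M(X^{\mathrm{an}})\simeq M(G^{\mathrm{an}})_{h\Lambda}$. This is a finite colimit, because the classifying space of $\Lambda$ is a finite complex.
\end{proof}

We conclude with Nishida's theorem. We use the terminology of \cite{MT25}: a scheme is \emph{étale bounded} if the cohomological dimensions of its residue fields are uniformly bounded, and a map to the unit from an invertible object is \emph{weakly nilpotent} if its telescope vanishes.

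\begin{cor}\label{cor:Nishida}
Let $S$ be an étale locally étale bounded scheme of finite Krull dimension. Every map $\nu\colon\Sigma^a\Gm^{\otimes b}\to\S$ in $\SHet{S}$ with $(a,b)\neq(0,0)$ is weakly nilpotent. It is nilpotent if the unit is compact.
\end{cor}
\begin{proof}
Pullback to geometric points is conservative \cite[Corollary 5.12]{Bac21}, so we may assume that $S=\Spec K$ with $K$ algebraically closed.

We claim that rational Tate motives over $K$ are point-like. By Proposition \ref{prop:extension} it suffices to treat $\Fbar$ and $\overline{\Q}$. Over these fields, the computations of Quillen and Borel give a bounded t-structure on Tate motives. Its heart is Tannakian, and $[M,N[i]]=0$ for $M,N$ in the heart and $i\geqslant2$ \cite{Lev93}, \cite[Section 1]{DG05}. Every object is thus the sum of its shifted cohomology objects. Consider a cofiber sequence $F\xrightarrow{g}\one\xrightarrow{f}N$. If $H^0(f)=0$, then $f$ factors through $H^{-1}(N)[1]$, so $f^{\otimes2}=0$. Otherwise $H^0(f)$ is injective and $H^0(g)=0$, and the same argument applies to the dual of $g$. This proves the claim.

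The motive $\Q(b)[a+b]$ is not isomorphic to $\Q$, since the motivic cohomology of a field vanishes in negative weights and is concentrated in degree zero in weight zero. By Lemma \ref{lem:pointlike}, $r_\ell\otimes\Q$ is conservative on Tate motives. So $K(0)_*r_\ell\nu$ is not an isomorphism, and is therefore zero. Then $r_\ell\nu$ is a torsion element of $\pi_*\S_\ell$. It is nilpotent by the classical theorem of Nishida, hence zero in every Morava K-theory. We conclude by Corollary \ref{cor:HS}, applied to the compact objects with Tate rational motive. The last assertion is Lemma \ref{lem:tel}.
\end{proof}

\end{document}
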